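\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathsf{H}}
\newcommand{\Ram}{\mathsf{Ram}\,}
\newcommand{\GO}{\mathcal{GO}}
\newcommand{\solve}{\textsc{Solve}}
\newcommand{\better}{\textsc{Better}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}\;}

\begin{document}
\title{Deciding Termination of Optimization Modulo Nonlinear Real Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Termination of Optimization Modulo Nonlinear Real Arithmetic}
\institute{}
\maketitle

\begin{abstract}
Generalized Optimization Modulo Theories (GOMT) asks for a model of a formula
that is optimal with respect to a definable partial order. The calculus of
Tsiskaridze, Barrett and Tinelli finds one by repeated calls to an SMT solver,
provided the order is well-founded on the feasible values. We show that this
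second-order condition is decidable in nonlinear real arithmetic. For
quantifier-free problems whose order is given by explicit polynomials, we compute
in polynomial time one quantifier-free formula that is satisfiable exactly when
the calculus can diverge. Termination is therefore $\forall\R$-complete. The
result rests on two general theorems. First, Ramsey quantifiers on tuples can be
eliminated over the real field, and the existence of an infinite clique in a
semialgebraic hypergraph is $\exists\R$-complete. Second, the quantifier ``for
all sufficiently large'' can be removed from any position of a quantifier prefix
in polynomial time, as conjectured by Schaefer and \v{S}tefankovi\v{c}. Finally,
we eliminate Ramsey quantifiers in every o-minimal expansion of the real field.
Over such a structure, termination is decidable exactly when the first-order
theory is.
\end{abstract}

\section{Introduction}

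Optimization Modulo Theories (OMT) turns a satisfiability solver into an
optimizer. Its basic method is a loop: obtain a model, assert that the next one
must be better, and call the solver again~\cite{ST15,nuZ}. In Generalized OMT
(GOMT), due to Tsiskaridze, Barrett and Tinelli~\cite{GOMT}, ``better'' may be
any strict partial order definable in the background theory. This covers
lexicographic, Pareto and min-max objectives, and it comes with a calculus whose
completed runs end in an optimal solution.

The calculus leaves open when a run completes. Its termination theorem assumes
that the order is well-founded on the feasible objective values, and no test for
this assumption is given. The assumption fails for unbounded objectives, and also
for Zeno chains of ever smaller improvements. Since it quantifies over infinite
sequences, a decision procedure for the theory does not settle it. In linear
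arithmetic it can be decided by eliminating \emph{Ramsey quantifiers}, which
assert the existence of an infinite clique~\cite{DI02,BGLZ}. In nonlinear real
arithmetic we know of no earlier decision procedure, even for orders on the plane.

We give such a procedure, and we show that testing for divergence is no harder
than testing for satisfiability. There are two steps. First, we describe the
limiting behavior of an infinite run by a small matrix. This expresses divergence
in the form $\exists b\,\Hq\tau\,\exists x\,\theta$, where $\Hq\tau$ means ``for
all sufficiently large $\tau$''. Second, we remove the quantifier $\Hq$. Schaefer
and \v{S}tefankovi\v{c}~\cite{SS24} conjectured that $\Hq$ never affects
complexity, and left open the case where it stands between two other quantifiers.
We prove this conjecture by a Helly-type argument: after a suitable normalization,
it suffices to test $n+1$ widely spaced values of $\tau$, where $n$ is the number
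of variables in $b$.

\head{Contributions} We prove the following.
\begin{itemize}
\item The quantifier $\Hq$ can be eliminated in polynomial time from sentences
with any fixed quantifier prefix (Theorem~\ref{thm:limit}).
\item Ramsey quantifiers of every arity and dimension can be eliminated over the
real field, and the infinite clique problem is $\exists\R$-complete
(Theorem~\ref{thm:ramsey}).
\item Termination of the GOMT calculus over the reals is decidable, and it is
$\forall\R$-complete for explicitly given problems. The same holds for a search
that enumerates all optimal values (Theorem~\ref{thm:term}).
\item Ramsey quantifiers can be eliminated in every o-minimal expansion of the
real field, effectively in its theory (Theorem~\ref{thm:omin}).
\end{itemize}

Section~\ref{sec:background} fixes notation, and Section~\ref{sec:problem}
formalizes termination. Section~\ref{sec:procedure} describes the decision
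procedure, its applications and its correctness. Sections~\ref{sec:related}
and~\ref{sec:conclusion} treat related work and open questions.
Appendix~\ref{app:example} contains a worked example, and
Appendix~\ref{app:proofs} contains complete proofs.

\section{Background}\label{sec:background}

Unless stated otherwise, formulas are first-order formulas over the ordered field
$\R$. Terms are built from variables and binary integer constants by $+$, $-$ and
$\times$. A letter may stand for a tuple of variables, and $\|\cdot\|$ is the
Euclidean norm. A formula is $\Sigma_k$ (resp.\ $\Pi_k$) if it is in prenex form
with $k$ alternating, possibly empty, quantifier blocks, the first existential
(resp.\ universal). We tacitly put conjunctions of $\Sigma_k$ formulas into
$\Sigma_k$ form. The class $\exists\R$ consists of the problems that reduce in
polynomial time to the truth of $\Sigma_1$ sentences, and $\forall\R$ consists of
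their complements. Both lie in PSPACE~\cite{Canny}.

We write $\Hq\tau\,\psi$ for $\exists\tau_0\,\forall\tau\,(\tau>\tau_0\to\psi)$.
A definable subset of $\R$ is a finite union of points and intervals, so $\Hq$
commutes with $\neg$, $\wedge$ and $\vee$. A power $s^N$ abbreviates a computation
by repeated squaring with $O(\log N)$ auxiliary variables. Their values are
determined by $s$, so they can join an existential or a universal block.

We need the following bound on quantifier elimination~\cite[Thm.~14.16]{BPR}. For
each $k$ there is a polynomial $p_k$ such that every $\Sigma_k$ or $\Pi_k$ formula
$\psi$ of length $L$ is equivalent to a quantifier-free formula whose polynomials
have integer coefficients, with degrees and coefficient bit sizes less than
\[ D(\psi):=2^{p_k(L)}. \]
Our polynomial-time reductions use only the number $D(\psi)$. They never compute
the quantifier-free formula.

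We also use four standard facts~\cite{BCR,vdD}. The domain of a semialgebraic
function has a finite semialgebraic partition on whose parts the function is
continuous. A nonempty semialgebraic set $C$ satisfies
$\dim(\overline C\setminus C)<\dim C$, where $\dim\emptyset=-1$. A semialgebraic
family of nonempty sets has a semialgebraic choice function over the same
parameters. A semialgebraic function of one variable is eventually bounded by a
power of that variable.

We recall the setting of~\cite{GOMT}. A \emph{GOMT problem}
$\GO=\langle t,\prec,\phi\rangle$ consists of a tuple of terms $t(x)$, a formula
$\phi(x)$, and a strict partial order $\prec$ on the values of $t$, given by a
formula $\alpha(u,u')$ expressing $u\prec u'$. A \emph{solution} is a point
satisfying $\phi$, and $A_t$ is the set of values of $t$ at solutions. A solution
is \emph{optimal} if its value is minimal in $A_t$. The function \solve{} returns
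some model of a formula, if there is one. The formula $\better(a)$ expresses
$t(x)\prec t(a)$, with constants for the value $t(a)$.

A state of the calculus consists of a solution $a$, a formula $\Delta$ and a list
of formulas called branches. Initially $a=\solve(\phi)$, $\Delta=\better(a)$, and
the list is $(\Delta)$. Three rules act on the first branch $\psi$.
\textsc{F-Split} divides it into finitely many branches. If $\phi\wedge\psi$ is
unsatisfiable, \textsc{F-Close} drops $\psi$ and conjoins $\neg\psi$ to $\Delta$.
Otherwise, \textsc{F-Sat} sets $a:=\solve(\phi\wedge\psi)$, conjoins $\better(a)$
to $\Delta$, and resets the list to $(\Delta)$. A strategy is \emph{progressive}
if it splits finitely often and halts only when the list is empty. \emph{Linear
search} is the progressive strategy that never splits. If $\prec$ is well-founded
on $A_t$, every progressive strategy halts with an optimal
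solution~\cite[Thms.~1 and~2]{GOMT}.

\section{The Termination Problem}\label{sec:problem}

\subsection{Formalization}

The calculus has no control over which model the solver returns, so a termination
guarantee has to cover every choice.

\begin{definition}[Termination]
A GOMT problem is \emph{terminating} if, for every choice of \solve{}, all
derivations of all progressive strategies are finite.
\end{definition}

\begin{example}\label{ex:main}
Let $t=(x,y)$, and let $(x',y')\prec(x,y)$ iff $y>0$ and $x'\le x-y$. Thus $x$ is
a cost and $y$ is the least improvement worth making. Consider
\[ \phi_1:= x\ge0\wedge y>0\wedge y\ge x^2,\qquad
   \phi_2:= x\ge0\wedge y>0\wedge y^2\ge x. \]
Under $\phi_1$ the solver may return $(2^{-i},4^{-i})$ for $i=1,2,\dots$, and the
search diverges. Under $\phi_2$ it terminates: each step from $x\ge1$ lowers $x$
by at least $1$, and every solution with $x<1$ is optimal. Yet $\phi_2$ also
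allows arbitrarily small $y$, and it has runs $(n^2,n),\dots,(4,2),(1,1)$ of every
length.
\end{example}

\begin{definition}[Clique]
Let $\Phi(x_1,\dots,x_k,z)$ be a formula, where each $x_j$ is a $d$-tuple. For a
given value of the parameters $z$, an \emph{infinite clique} of $\Phi$ is a
sequence $a_1,a_2,\dots$ in $\R^d$ such that $\Phi(a_{i_1},\dots,a_{i_k},z)$ holds
whenever $i_1<\dots<i_k$. We write $\Ram\Phi(z)$ if one exists, and call
$\mathsf{Ram}$ the \emph{Ramsey quantifier}.
\end{definition}

\noindent
To require distinct points, one conjoins $x_1\ne x_2$ to $\Phi$.

\begin{proposition}\label{prop:term}
Let $\Phi_\GO:=\phi(x_1)\wedge\alpha(t(x_2),t(x_1))$. The following are
equivalent: (i) $\GO$ is terminating; (ii) $\prec$ is well-founded on $A_t$;
(iii) $\Phi_\GO$ has no infinite clique.
\end{proposition}

\noindent
Our complexity bounds refer to the following input format.

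\begin{definition}[Separated Formula]
A formula $\Phi(x_1,\dots,x_k,z)$ is \emph{separated} if it is a Boolean
combination of sign conditions on expressions
\[ \sum_\mu c_\mu\, f_{\mu,1}(x_1,z)\cdots f_{\mu,k}(x_k,z), \]
where the $c_\mu$ are integers and the $f_{\mu,j}$ are arbitrary terms.
\end{definition}

\noindent
A quantifier-free formula whose polynomials are written as sums of monomials is
separated. Lexicographic, Pareto and min-max combinations of separated orders are
separated too. If $\phi$ is quantifier-free and $\alpha$ is separated, then so is
$\Phi_\GO$.

\subsection{Enumerating All Optimal Values}

A partial order can have many optimal values. Extending the calculus to the
All-OMT problem is left as future work in~\cite{GOMT}. We consider the natural
blocking loop for listing these values.

\begin{definition}[Archive Search]
\emph{Archive search} keeps a finite set $S\subseteq A_t$, initially empty. It
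asks \solve{} for a solution whose value $u$ satisfies $s\ne u$ and $s\not\prec u$
for all $s\in S$. It adds $u$ to $S$ and repeats until there is no such solution.
\end{definition}

\begin{proposition}\label{prop:archive}
If archive search halts, the minimal elements of $S$ are exactly the optimal
values. It halts for every choice of \solve{} iff the formula
$\phi(x_1)\wedge t(x_1)\ne t(x_2)\wedge\neg\alpha(t(x_1),t(x_2))$ has no infinite
clique.
\end{proposition}

\noindent
This formula need not define a transitive relation. We therefore treat cliques of
arbitrary formulas.

\section{The Decision Procedure}\label{sec:procedure}

\subsection{Frames}\label{sec:frames}

Let $\Phi$ be separated, and fix $z$. List the terms $f_{\mu,j}$ of all its atoms
as a vector $v(x)\in\R^m$. Then
\[ \Phi(x_1,\dots,x_k,z)\iff\widetilde\Phi(v(x_1),\dots,v(x_k)), \]
where $\widetilde\Phi$ is a Boolean combination of sign conditions on
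\emph{multilinear} forms $(\R^m)^k\to\R$.

Let $e=(e_1,\dots,e_m)$ be a list of vectors in $\R^m$, possibly dependent or
zero. Order the tuples $(l_1,\dots,l_k)\in\{1,\dots,m\}^k$ lexicographically, with
$l_k$ most significant. The \emph{leading sign} of a multilinear form $F$ is the
sign of $F(e_{l_1},\dots,e_{l_k})$ at the greatest tuple where this value is
nonzero. It is $0$ if there is no such tuple. For $\tau\ge1$, call $u\in\R^m$
\emph{$\tau$-steep} if $u_1>0$ and $u_{l+1}\ge\tau u_l$ for all $l<m$.

\begin{definition}[Frame]\label{def:frame}
The list $e$ is a \emph{frame} for $\Phi$ if:
\begin{itemize}
\item[(F1)] for every $\tau\ge1$ there are $a\in\R^d$ and a $\tau$-steep $u$ with
$v(a)=\sum_l u_le_l$; and
\item[(F2)] $\widetilde\Phi$ is true when each of its forms is given its leading
sign.
\end{itemize}
\end{definition}

\noindent
We show that $\Phi$ has an infinite clique iff it has a frame. To express the
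latter, put $w(s):=\sum_l s^{l-1}e_l$ and define
\begin{align*}
\Theta(z,e,\tau):=\ &\exists a,u\,\Big(u\text{ is $\tau$-steep}\ \wedge\
   v(a)=\sum\nolimits_l u_le_l\Big)\\
 &\wedge\ \widetilde\Phi\big(w(\tau),w(\tau^m),\dots,w(\tau^{m^{k-1}})\big).
\end{align*}
This is a $\Sigma_1$ formula of polynomial size, and Lemma~\ref{lem:frame} gives
\begin{equation}\label{eq:ram}
\Ram\Phi(z)\iff\exists e\,\Hq\tau\,\Theta(z,e,\tau).
\end{equation}

\subsection{Sampling a Limit}\label{sec:sampling}

Equation~\eqref{eq:ram} already gives decidability. To obtain a satisfiability
query we must remove $\Hq\tau$. Substituting a large constant for $\tau$ is
unsound, because $e$ could then depend on that constant.

We treat any formula $\exists b\,\Hq\tau\,\psi(z,b,\tau)$ in which $b$ is an
$n$-tuple and $\psi$ is $\Sigma_k$, for a fixed $k\ge1$. There are three steps.

\head{\textsc{Close}}
Rewrite $\psi$ as $\exists x\,C(z,b,\tau,x)$, where $C$ is $\Pi_{k-1}$ and defines
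a closed set. For $k=1$, write the matrix as a positive combination of atoms
$P\ge0$ and $P>0$, and replace each $P>0$ by $\xi^2P=1$ for a fresh existential
variable $\xi$. Lemma~\ref{lem:closed} handles $k>1$.

\head{\textsc{Bound}}
Let $\eta(z,b,\tau,s):=\exists x\,(\|x\|^2\le s\wedge C)$ and $D_1:=D(\eta)$. Put
\[ Y(z,b,\tau):=\eta(z,b,\tau,\tau^{D_1}). \]

\head{\textsc{Sample}}
Let $\zeta(z,T,\tau_1,\dots,\tau_{n+1}):=
\exists b\,\big(\|b\|^2\le T\wedge\bigwedge_{j=1}^{n+1}Y(z,b,\tau_j)\big)$ and
$D_2:=D(\zeta)$. Put
\[ \psi^*(z,T):=\zeta\big(z,T,T^{D_2},T^{D_2^2},\dots,T^{D_2^{n+1}}\big). \]

\noindent
The formula $\psi^*$ is $\Sigma_k$ and has polynomial size. By
Lemma~\ref{lem:exchange}, $\exists b\,\Hq\tau\,\psi$ is equivalent to
$\Hq T\,\psi^*$. If there are no parameters $z$, it is now sound to substitute
$2^{D(\psi^*)}$ for $T$.

\begin{example}
The sentence $\exists b\,\Hq\tau\,(b>0\wedge b\tau\le1)$ is false, although any
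finitely many instances of its matrix have a common solution. \textsc{Close}
replaces $b>0$ by $\xi^2b=1$. After \textsc{Bound}, the formula $Y$ says
$\tau^{-D_1}\le b\le\tau^{-1}$. For two widely spaced values of $\tau$ these
intervals are disjoint, so \textsc{Sample} refutes the sentence.
\end{example}

\subsection{Further Applications}

\head{Transition invariants.}
A transitive relation has an infinite chain iff it has an infinite clique. Hence
the well-foundedness of a transitive polynomial transition
invariant~\cite{PR04} can be checked with one query, without choosing a template
for a ranking function.

\head{Counterexample-guided loops.}
A common way to solve $\exists c\,\forall y\,\sigma(c,y)$ alternates between a
candidate $c_j$ that passes all earlier counterexamples and a counterexample $y_j$
to that candidate. The infinite runs are the infinite cliques of
$\neg\sigma(c_1,y_1)\wedge\sigma(c_2,y_1)$. So it is decidable whether this loop
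can diverge on a given instance.

\head{Parameters.}
Since~\eqref{eq:ram} holds for every $z$, the parameter values for which a family
of GOMT problems terminates form a computable semialgebraic set.

\head{Transcendental functions.}
An expansion of the real field is \emph{o-minimal} if its definable subsets of
$\R$ are finite unions of points and intervals. The real exponential field is
o-minimal~\cite{Wilkie}, and its theory is decidable if Schanuel's conjecture
holds~\cite{MW96}. Under that conjecture, Theorem~\ref{thm:omin} decides
termination for GOMT problems involving $\exp$.

\subsection{Correctness}

We now state the main results. The sketches indicate the structure of the proofs,
which are given in full in Appendix~\ref{app:proofs}.

A word $\omega$ over $\{\exists,\forall,\Hq\}$ describes a quantifier prefix in
which each $\exists$ or $\forall$ binds a block of variables and each $\Hq$ binds
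one variable. Let $\omega'$ be obtained from $\omega$ by deleting every $\Hq$ and
merging adjacent equal letters.

\begin{theorem}(Limit Elimination)\label{thm:limit}
Fix $\omega$ with $\omega'$ nonempty. A formula with prefix $\omega$ can be
converted in polynomial time into an equivalent formula $\Hq T\,\chi$, where
$\chi$ has prefix $\omega'$. A sentence with prefix $\omega$ can be converted in
polynomial time into an equivalent sentence with prefix $\omega'$.
\end{theorem}

\begin{proof}(Sketch)
Section~\ref{sec:sampling} moves $\Hq$ outward past $\exists$, and by negation
past $\forall$. Adjacent occurrences of $\Hq$ merge. In a sentence, the outermost
one is replaced by a large constant. \qed
\end{proof}

\begin{theorem}(Ramsey Elimination)\label{thm:ramsey}
Let the arity $k$ and the dimension $d$ be part of the input.
\begin{itemize}
\item[(a)] For every first-order formula $\Phi$, a quantifier-free formula
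equivalent to $\Ram\Phi(z)$ is computable.
\item[(b)] For separated $\Phi$, a $\Sigma_1$ sentence equivalent to
$\exists z\,\Ram\Phi(z)$ is computable in polynomial time. The infinite clique
problem for separated formulas is $\exists\R$-complete.
\item[(c)] If $\Phi$ has no parameters and has an infinite clique, then it has one
of the form $\gamma(N),\gamma(N^c),\gamma(N^{c^2}),\dots$, where $N,c\ge2$ are
integers and $\gamma$ is a semialgebraic map defined over the real algebraic
numbers.
\end{itemize}
\end{theorem}

\begin{proof}(Sketch)
The image of a clique under $v$ has a subsequence whose coordinates with respect
to some list $e$ become arbitrarily steep. On a sufficiently sparse sequence of
this kind, every form takes its leading sign. This gives~\eqref{eq:ram}, and (b)
follows from Theorem~\ref{thm:limit}. For (c), choose the points in (F1)
semialgebraically. \qed
\end{proof}

\begin{theorem}(Termination)\label{thm:term}
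Termination of GOMT problems over the real field is decidable. If $\phi$ is
quantifier-free and $\alpha$ is separated, one can compute in polynomial time a
quantifier-free formula that is unsatisfiable iff $\GO$ is terminating, and
termination of such problems is $\forall\R$-complete. The same statements hold for
archive search. The answers do not change if \solve{} returns only algebraic
points.
\end{theorem}

\begin{proof}(Sketch)
Apply Theorem~\ref{thm:ramsey} to the formulas of Propositions~\ref{prop:term}
and~\ref{prop:archive}. \qed
\end{proof}

\noindent
By comparison, deciding whether an optimal solution \emph{exists} is as hard as
deciding $\Sigma_2$ sentences. Indeed, let $(x',y',s')\prec(x,y,s)$ iff $x'=x$,
$\neg\theta(x',y')$ and $s'<s$. This separated order has a minimal element iff
$\exists x\,\forall y\,\theta$.

\begin{theorem}(O-minimal Theories)\label{thm:omin}
Let $\mathcal R$ be an o-minimal expansion of the real field in a finite
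signature. For each formula $\Phi$ of $\mathcal R$, the condition $\Ram\Phi(z)$ is
equivalent in $\mathcal R$ to a first-order formula, computable with an oracle for
the theory of $\mathcal R$. Termination of GOMT problems over $\mathcal R$ is
decidable iff that theory is decidable.
\end{theorem}

\begin{proof}(Sketch)
A point of an elementary extension takes the place of a frame. The existence of a
suitable point is a statement in the theory of tame pairs, which is complete. \qed
\end{proof}

\section{Related Work}\label{sec:related}

\emph{OMT procedures} avoid Zeno behavior in linear arithmetic by calling a
theory-specific optimizer~\cite{ST15,nuZ}. Bigarella et al.~\cite{Big21} approach
nonlinear objectives by incremental linearization. These methods search for an
optimum. They do not decide well-foundedness of a given order. Since divergence is
at least as hard to detect as satisfiability, no analogue of
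Theorem~\ref{thm:term} holds for nonlinear integer arithmetic or, by a recent
result~\cite{Words}, for strings with length constraints.

\emph{Ramsey quantifiers} over single numbers were studied by Schmerl and
Simpson~\cite{SchSim} for Presburger arithmetic and by Cowles~\cite{Cowles} for
Archimedean real closed fields. Rapp~\cite{Rapp} treats the uncountable variant
over $\R$. For tuples, Dang and Ibarra~\cite{DI02} decide the existence of
infinite cliques in linear arithmetic. The closest work is by Bergstr\"a\ss{}er,
Ganardi, Lin and Zetzsche~\cite{BGLZ}, who eliminate Ramsey quantifiers from
existential linear formulas in polynomial time and apply this to well-foundedness.
Their cliques lie on sequences $a-d_c/i+i\,d_\infty$. Such sequences do not
suffice in the nonlinear case, where a clique may have to follow a parabola.

\emph{Geometric Ramsey theory} supplies the idea of reading off signs from a
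leading term along a fast-growing sequence. Bukh and Matou\v{s}ek~\cite{BM14},
following Rosenthal, use it to decide questions about long finite cliques in
dimension one. They also decide the existence of infinite cliques for conjunctions
of polynomial equations. Lemma~\ref{lem:flag} is a folklore compactness argument,
and P\'or~\cite{Por} proves a counterpart for finite sequences.

\emph{The quantifier $\Hq$} is due to B\"urgisser and Cucker~\cite{BC09}, who
write it for $\varepsilon=1/\tau$. Its elimination was known when it comes first
or last in a prefix~\cite{BC09,SS24}, and our final substitution of a constant is
the known argument for the first case. Schaefer and
\v{S}tefankovi\v{c}~\cite{SS24} also use effective bounds to obtain open and
closed normal forms, as we do in Lemma~\ref{lem:closed}. Their conjecture has a
second part, on generic quantifiers, which we do not address. Taking more samples
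than there are parameters recalls Koiran's witness sequences~\cite{Koiran}.
Lemma~\ref{lem:helly} is related to transversal theorems for definable families of
compact sets~\cite{PP07,AG21}. It assumes only that sets with widely spaced
indices intersect. The proof of Theorem~\ref{thm:omin} relies on the theorems of
Marker and Steinhorn~\cite{MS94} and of van den Dries and Lewenberg~\cite{DL95}.

\section{Conclusion and Future Work}\label{sec:conclusion}

The hypothesis under which the GOMT calculus terminates is decidable in nonlinear
real arithmetic, and for explicitly given problems it amounts to one satisfiability
query. The proof yields Ramsey quantifier elimination for the real field, and it
shows that limit quantifiers do not raise the complexity of real sentences.

Several questions remain. Our polynomial bound requires a separated order, and we
do not know whether it extends to existentially defined orders. Divergence has the
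explicit witness of Theorem~\ref{thm:ramsey}(c), and it would be useful to know
whether termination is always witnessed by semialgebraic ranking functions.
Finally, our queries define very large numbers by repeated squaring, and we have
not evaluated them experimentally. An implementation might treat these numbers
symbolically.

\appendix

\section{Example}\label{app:example}

\begin{example}[A frame]
Consider Example~\ref{ex:main} with the constraint $\phi_1$, and take
$v(x,y)=(1,x,y,x^2)$. Write $p$ and $q$ for the images of the earlier point
$(x,y)$ and the later point $(x',y')$. The polynomials $x$, $y$, $y-x^2$ and
$x-y-x'$ become the bilinear forms
\[ p_2q_1,\qquad p_3q_1,\qquad (p_3-p_4)q_1,\qquad (p_2-p_3)q_1-p_1q_2. \]
Let $e_1=0$, $e_2=(0,0,1,1)$, $e_3=(0,1,0,0)$ and $e_4=(1,0,0,0)$. Then
\[ v(\tau^{-1},\tau^{-2})=\tau^{-3}e_1+\tau^{-2}e_2+\tau^{-1}e_3+e_4, \]
which gives (F1). The third form vanishes on all pairs $(e_{l_1},e_{l_2})$. For
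the other three, the greatest tuples with a nonzero value are $(3,4)$, $(2,4)$ and
$(3,4)$, and each value is $1$. So the leading signs are $+,+,0,+$, which gives
(F2). The points $(\tau^{-1},\tau^{-2})$ for $\tau=2,2^2,2^4,\dots$ form a
divergent run.
\end{example}

\section{Correctness}\label{app:proofs}

We begin with the limit quantifier. In Lemmas~\ref{lem:merge}, \ref{lem:closed}
and~\ref{lem:exchange}, the number of quantifier blocks is fixed.

\begin{lemma}(Merging)\label{lem:merge}
Let $\psi(z,\tau_0,\dots,\tau_r)$ be $\Sigma_k$ or $\Pi_k$, and let $D=D(\psi)$.
\begin{itemize}
\item[(a)] For all real $z$, \
$\Hq\tau_0\cdots\Hq\tau_r\,\psi\iff\Hq T\,\psi(z,T,T^D,\dots,T^{D^r})$.
\item[(b)] If $r=1$ and $\psi(z,\tau,s)$ remains true when $s$ increases, then
$\Hq\tau\,\exists s\,\psi\iff\Hq\tau\,\psi(z,\tau,\tau^D)$.
\item[(c)] If $r=0$ and $z$ is empty, then $\Hq\tau_0\,\psi\iff\psi(2^D)$.
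\end{itemize}
\end{lemma}

\begin{proof}
Replace $\psi$ by its quantifier-free equivalent from
Section~\ref{sec:background}.

(a) Fix $z$. Since $\Hq$ commutes with the connectives, it suffices to treat a
sign condition on one real polynomial $P(\tau_0,\dots,\tau_r)$ of degree less than
$D$. The case $P=0$ is trivial. Order the monomials lexicographically, with
$\tau_r$ most significant. By induction on $r$, the left side holds iff the leading
coefficient of $P$ has the required sign. The substitution $\tau_j:=T^{D^j}$ sends
the monomials to distinct powers of $T$ and preserves their order. So the right
side holds under the same condition.

(b) Here $\exists s\,\psi$ is equivalent to $\Hq s\,\psi$, so (a) applies.

(c) By Cauchy's bound, every real root of a nonzero integer polynomial with
coefficient bit sizes less than $D$ is less than $2^D$. Hence the truth value of
$\psi$ is constant on $[2^D,\infty)$. \qed
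\end{proof}

\begin{lemma}(Closed Form)\label{lem:closed}
For $k\ge1$, a $\Sigma_k$ formula $\psi(p)$ can be converted in polynomial time
into an equivalent formula $\exists x\,C(p,x)$, where $C$ is $\Pi_{k-1}$ and
defines a closed set.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=1$ was treated in
Section~\ref{sec:sampling}. Let $k>1$ and $\psi=\exists x\,\chi(q)$, where
$q=(p,x)$ and $\chi$ is $\Pi_{k-1}$. By induction, $\neg\chi(q)$ is equivalent to
$\exists y\,E(q,y)$, where $E$ is $\Pi_{k-2}$ and defines a closed set. Put
\[ \beta(q,\tau,s):=\forall q',y\,
 \big(E(q',y)\wedge\|y\|^2\le\tau\ \to\ s\,\|q-q'\|^2\ge1\big). \]
With $D=D(\beta)$, put
\[ C(q,\xi):=\forall q',y\,
 \big(E(q',y)\ \to\ (\xi^2+\|y\|^2)^D\,\|q-q'\|^2\ge1\big). \]
The formula $C$ is $\Pi_{k-1}$ and has polynomial size. It defines an intersection
of closed sets, one for each point $(q',y)$ of $E$. It remains to show that
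$\chi(q)\iff\exists\xi\,C(q,\xi)$.

If $C(q,\xi)$ holds, taking $q'=q$ shows that $E(q,y)$ fails for every $y$. So
$\chi(q)$ holds.

Conversely, assume $\chi(q)$. For each $\tau$, the set
$\{q':\exists y\,(E(q',y)\wedge\|y\|^2\le\tau)\}$ is closed, because $E$ is closed
and $y$ ranges over a compact set. It does not contain $q$, so $\beta(q,\tau,s)$
holds for some $s$. By Lemma~\ref{lem:merge}(b), there is $\tau_0$ such that
$\beta(q,\tau,\tau^D)$ holds for all $\tau>\tau_0$. Choose $\xi$ with
$\xi^2>\tau_0$. For a point $(q',y)$ of $E$, taking $\tau=\xi^2+\|y\|^2$ gives the
inequality required by $C(q,\xi)$. \qed
\end{proof}

\noindent
The next lemma explains why few samples suffice. Each sample lowers the dimension
of the set in which the remaining samples must meet.

\begin{lemma}(Sampling)\label{lem:helly}
Let $(Y_\tau)_{\tau\in\R}$ be a semialgebraic family of closed subsets of $\R^n$.
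Let $B\subseteq\R^n$ be compact and semialgebraic with $\dim B<r$. If
\[ \Hq\tau_1\cdots\Hq\tau_r\ \
   B\cap Y_{\tau_1}\cap\dots\cap Y_{\tau_r}\ne\emptyset, \]
then some $b\in B$ lies in $Y_\tau$ for all sufficiently large $\tau$.
\end{lemma}

\begin{proof}
We use induction on $r$. The displayed hypothesis implies $B\ne\emptyset$, so the
case $r=0$ is vacuous. Let $r\ge1$, and suppose the conclusion fails. Then each
$b\in B$ lies outside $Y_\tau$ for all sufficiently large $\tau$. Hence
\[ g(b):=\sup\big(\{0\}\cup\{\tau: b\in Y_\tau\}\big) \]
is a real-valued semialgebraic function on $B$. Let $Z$ be the set of points of
$B$ on every neighborhood of which $g$ is unbounded. It is semialgebraic and
closed in $B$, hence compact.

Partition $B$ into finitely many nonempty semialgebraic sets $C_i$ on each of
which $g$ is continuous. If $b\in B$ lies in none of the sets
$\overline{C_i}\setminus C_i$, some neighborhood of $b$ meets only the part
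containing $b$, so $b\notin Z$. Therefore $\dim Z<\dim B\le r-1$.

Let $\tau_1,\dots,\tau_{r-1}$ be such that the compact set
$K=B\cap Y_{\tau_1}\cap\dots\cap Y_{\tau_{r-1}}$ meets $Y_\tau$ for all
sufficiently large $\tau$. Then $g$ is unbounded on $K$. A locally bounded
function on a compact set is bounded, so $K$ meets $Z$. The hypothesis thus gives
\[ \Hq\tau_1\cdots\Hq\tau_{r-1}\ \
   Z\cap Y_{\tau_1}\cap\dots\cap Y_{\tau_{r-1}}\ne\emptyset. \]
By induction, some $b\in Z\subseteq B$ lies in $Y_\tau$ for all sufficiently large
$\tau$. This is a contradiction. \qed
\end{proof}

\begin{lemma}(Exchange)\label{lem:exchange}
The $\Sigma_k$ formula $\psi^*$ of Section~\ref{sec:sampling} is computable in
polynomial time, and for all real $z$,
\[ \exists b\,\Hq\tau\,\psi(z,b,\tau)\iff\Hq T\,\psi^*(z,T). \]
\end{lemma}

\begin{proof}
\textsc{Close} takes polynomial time by Lemma~\ref{lem:closed}. The exponents
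$D_1$ and $D_2^j$, for $j\le n+1$, have polynomially many bits. So the other two
steps take polynomial time as well.

Fix $z$. Since $\psi$ is equivalent to $\exists s\,\eta$,
Lemma~\ref{lem:merge}(b) gives, for every $b$,
\begin{equation}\label{eq:bound}
\Hq\tau\,\psi(z,b,\tau)\iff\Hq\tau\,Y(z,b,\tau).
\end{equation}
If this holds for some $b$, then $b$ witnesses $\psi^*(z,T)$ for all sufficiently
large $T$.

Conversely, assume $\Hq T\,\psi^*$. Lemma~\ref{lem:merge}(a) gives
$\Hq T\,\Hq\tau_1\cdots\Hq\tau_{n+1}\,\zeta$. Fix $T$ such that
$\Hq\tau_1\cdots\Hq\tau_{n+1}\,\zeta$ holds, and let $B=\{b:\|b\|^2\le T\}$. Each
set $Y_\tau=\{b:Y(z,b,\tau)\}$ is closed, because $C$ is closed and $x$ ranges over
a compact set. Lemma~\ref{lem:helly} with $r=n+1$ gives $b$ with
$\Hq\tau\,Y(z,b,\tau)$. Now apply~\eqref{eq:bound}. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:limit}]
If $\omega$ ends in $\Hq$, append an empty block of the same kind as its last
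ordinary quantifier. This does not change $\omega'$. We prove the first claim for
the nonempty suffixes of $\omega$, by induction on their length. For a single
ordinary block, add a vacuous $\Hq T$. Now suppose a suffix has been converted to
$\Hq T\,\chi$, and consider the next quantifier.
\begin{itemize}
\item For $\Hq\tau$, Lemma~\ref{lem:merge}(a) replaces $\Hq\tau\,\Hq T\,\chi$ by
$\Hq\tau\,\chi[T:=\tau^{D(\chi)}]$. The auxiliary variables join the first block
of $\chi$.
\item For $\exists b$, regard $\chi$ as a $\Sigma_k$ formula, adding an empty
first block if it starts with $\forall$. Lemma~\ref{lem:exchange} replaces
$\exists b\,\Hq T\,\chi$ by $\Hq T\,\chi^*$, where $\chi^*$ is $\Sigma_k$.
\item For $\forall b$, apply the previous case to the negation, using that $\Hq$
commutes with $\neg$.
\end{itemize}
Each step takes polynomial time, and their number is fixed. The claim about
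sentences follows from Lemma~\ref{lem:merge}(c). \qed
\end{proof}

\noindent
The theorem also covers the formulation in~\cite{BC09}, where $\Hq$ ranges over
small $\varepsilon$ and the matrix is a circuit. The values $\varepsilon=1/\tau$
and the gate values become auxiliary variables of the innermost ordinary block.

\medskip
We turn to cliques, with the notation of Section~\ref{sec:frames}.

\begin{lemma}(Steep Subsequence)\label{lem:flag}
Every sequence in $\R^m$ has a subsequence $(y_i)$ for which there are
$e_1,\dots,e_m\in\R^m$ such that $y_i=\sum_l u^{(i)}_le_l$, where $u^{(i)}$ is
$\tau_i$-steep and $\tau_i\to\infty$.
\end{lemma}

\begin{proof}
We claim that a sequence in a subspace $V$ has a subsequence of the form
$y_i=\sum_{l=1}^r\lambda_l^{(i)}g_l$, where $g_1,\dots,g_r\in V$ are orthonormal,
all $\lambda^{(i)}_l$ are positive, and
$\lambda_{l+1}^{(i)}/\lambda_l^{(i)}\to\infty$ for $l<r$. We use induction on
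$\dim V$.

If infinitely many terms are zero, take $r=0$. Otherwise, pass to a subsequence of
nonzero terms for which $y_i/\|y_i\|$ converges to a unit vector $g\in V$. Write
$y_i=\lambda^{(i)}g+y_i'$ with $y_i'\in V\cap g^\perp$. Then $\lambda^{(i)}>0$ for
large $i$, and $\|y'_i\|/\lambda^{(i)}\to0$. Apply the induction hypothesis to
$(y'_i)$. The resulting coefficients are at most $\|y'_i\|$, so appending $g$ as
the last vector proves the claim.

To obtain $e$, put $m-r$ zero vectors in front of $g_1,\dots,g_r$. Their
coefficients are unconstrained. Choose them positive and such that all consecutive
ratios tend to infinity, and discard finitely many initial terms. \qed
\end{proof}

\noindent
Let $M\ge1$. Call a finite or infinite sequence $u^{(1)},u^{(2)},\dots$
\emph{$M$-sparse} if each $u^{(j)}$ is $\tau_j$-steep for
\[ \tau_j=M\prod_{i<j}u^{(i)}_m/u^{(i)}_1. \]
Every factor is at least $1$, so subsequences of $M$-sparse sequences are
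$M$-sparse.

\begin{lemma}(Dominance)\label{lem:dom}
For every $e$ there is $M\ge1$ with the following property. If
$u^{(1)},\dots,u^{(k)}$ is $M$-sparse and $y_j=\sum_lu_l^{(j)}e_l$, then every
form $F$ of $\widetilde\Phi$ takes its leading sign at $(y_1,\dots,y_k)$.
\end{lemma}

\begin{proof}
For a tuple $l$, put $F_l=F(e_{l_1},\dots,e_{l_k})$ and
$U_l=\prod_ju^{(j)}_{l_j}>0$. By multilinearity,
$F(y_1,\dots,y_k)=\sum_lF_lU_l$. If all $F_l$ vanish, there is nothing to prove.
Otherwise, let $l$ be the greatest tuple with $F_l\ne0$. Let $l'$ be a smaller
tuple, and let $j$ be the last position where they differ. Then $l_j>l'_j$, so
\[ U_l/U_{l'}\ \ge\ \tau_j\prod_{i<j}u^{(i)}_1/u^{(i)}_m\ =\ M. \]
Hence the term $F_lU_l$ determines the sign once $M\ge\sum_{l'}|F_{l'}|/|F_l|$,
where the sum runs over all tuples. Choose $M$ large enough for each of the
finitely many forms. \qed
\end{proof}

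\begin{lemma}(Frames)\label{lem:frame}
For each $z$, the formula $\Phi$ has an infinite clique iff it has a frame. A list
$e$ is a frame iff $\Hq\tau\,\Theta(z,e,\tau)$.
\end{lemma}

\begin{proof}
Let $(a_i)$ be an infinite clique. Lemma~\ref{lem:flag}, applied to $(v(a_i))$,
gives a list $e$ satisfying (F1). Let $M$ be given by Lemma~\ref{lem:dom}. Since
the steepness tends to infinity, we can successively pick $k$ terms of the
subsequence, in increasing order, whose coefficient vectors are $M$-sparse. These
points satisfy $\Phi$, and every form takes its leading sign on their images. So
(F2) holds.

Conversely, let $e$ be a frame and let $M$ be given by Lemma~\ref{lem:dom}. By
(F1) we can choose $a_1,a_2,\dots$ one after another so that the coefficient
vectors of $v(a_1),v(a_2),\dots$ form an $M$-sparse sequence. By
Lemma~\ref{lem:dom} and (F2), every increasing $k$-tuple satisfies $\Phi$.

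For the second claim, note that a $\tau$-steep vector is $\tau'$-steep whenever
$1\le\tau'\le\tau$. So the first conjunct of $\Theta$ holds for all large $\tau$
iff (F1) holds. Moreover,
\[ F\big(w(\tau),w(\tau^m),\dots,w(\tau^{m^{k-1}})\big)
   =\sum_l F_l\,\tau^{\sum_j(l_j-1)m^{j-1}}. \]
The exponents increase strictly with $l$, so for large $\tau$ this value has the
leading sign of $F$. Hence the second conjunct holds for all large $\tau$ iff (F2)
holds. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ramsey}]
Lemma~\ref{lem:frame} proves~\eqref{eq:ram}.

(a) Eliminate the quantifiers of $\Phi$ and expand its polynomials. The result is
separated. Apply~\eqref{eq:ram} and eliminate quantifiers again.

(b) The formula $\Theta$ is computable in polynomial time, because the exponents
in it have $O(k\log m)$ bits. The sentence $\exists z,e\,\Hq\tau\,\Theta$ has
prefix $\exists\Hq\exists$, so Theorem~\ref{thm:limit} applies. For hardness, a
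quantifier-free $\theta(x)$ is satisfiable iff the separated formula
$\Phi(x_1,x_2):=\theta(x_1)$ has an infinite clique.

(c) The set of frames is nonempty and definable without parameters, so it contains
a list $e$ with real algebraic entries. Let $M$ be given by Lemma~\ref{lem:dom}.
By (F1) and semialgebraic choice, there are semialgebraic maps $\gamma(\tau)$ and
$u(\tau)$, defined over the real algebraic numbers, such that $u(\tau)$ is
$\tau$-steep and $v(\gamma(\tau))=\sum_lu_l(\tau)e_l$ for all $\tau\ge1$. Choose
integers $c\ge2$ and $N\ge\max(M,2)$ such that
$u_m(\tau)/u_1(\tau)\le\tau^{c-1}$ for all $\tau\ge N$. Put $s_j=N^{c^j}$ for
$j\ge0$. Then
\[ M\prod_{i<j}\frac{u_m(s_i)}{u_1(s_i)}
   \ \le\ N^{\,1+(c-1)(1+c+\dots+c^{j-1})}\ =\ s_j. \]
So $u(s_0),u(s_1),\dots$ is $M$-sparse. By Lemma~\ref{lem:dom} and (F2), the
points $\gamma(s_j)$ form a clique. \qed
\end{proof}

\noindent
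We can now return to the calculus.

\begin{proof}[of Proposition~\ref{prop:term}]
Since $\prec$ is transitive, the infinite cliques of $\Phi_\GO$ are exactly the
infinite sequences of solutions with descending values. So (ii) and (iii) are
equivalent. By~\cite[Thm.~2]{GOMT}, (ii) implies (i).

Suppose $a_0,a_1,\dots$ is an infinite clique, and let
$\Delta_i=\better(a_0)\wedge\dots\wedge\better(a_i)$. Then $a_{i+1}$ satisfies
$\phi\wedge\Delta_i$. The formulas
$\phi,\phi\wedge\Delta_0,\phi\wedge\Delta_1,\dots$ are pairwise distinct, so some
choice of \solve{} returns $a_0,a_1,a_2,\dots$ on them. With this choice, linear
search does not halt. So (i) implies (iii). \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:archive}]
When the search halts, every $u\in A_t$ has some $s\in S$ with $s\preceq u$. Hence
each optimal value belongs to $S$, and it is minimal there. Conversely, suppose
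$s\in S$ is not optimal, say $u\prec s$ with $u\in A_t$. Then
$s'\preceq u\prec s$ for some $s'\in S$, so $s$ is not minimal in $S$.

The solutions returned in an infinite run form a clique of the stated formula.
Every infinite clique is such a run for some choice of \solve{}, as in the
preceding proof. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:term}]
By Propositions~\ref{prop:term} and~\ref{prop:archive}, each search can diverge iff
a certain formula has an infinite clique. This is decidable by
Theorem~\ref{thm:ramsey}(a). If $\phi$ is quantifier-free and $\alpha$ is
separated, that formula is separated and has polynomial size. The matrix of the
sentence given by Theorem~\ref{thm:ramsey}(b) is then the required query. By
Theorem~\ref{thm:ramsey}(c), if an infinite clique exists, then one consisting of
algebraic points exists.

For hardness, let $\theta(y)$ be quantifier-free and let $s$ be a fresh variable.
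Consider $\langle s,<,\theta(y)\vee s=0\rangle$. Its set of feasible values is
$\R$ if $\theta$ is satisfiable, and $\{0\}$ otherwise. So each of the two searches
always halts iff $\theta$ is unsatisfiable. \qed
\end{proof}

\noindent
For the last theorem, let $\mathcal T$ be a complete o-minimal theory extending
the theory of real closed fields. A \emph{tame pair} $(\mathcal N,\mathcal M)$
consists of a model $\mathcal N$ of $\mathcal T$ and a proper elementary
substructure $\mathcal M$, such that every element of $\mathcal N$ lying between
two elements of $\mathcal M$ differs from an element of $\mathcal M$ by an
$\mathcal M$-infinitesimal. With a predicate for $\mathcal M$, tame pairs are the
models of a theory $\mathcal T_{\rm tame}$ whose axioms are computable from
$\mathcal T$. We use two published results.
\begin{itemize}
\item[(T1)] In a tame pair, the trace on $\mathcal M^n$ of a set definable with
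parameters in $\mathcal N$ is definable with parameters in
$\mathcal M$~\cite{MS94}.
\item[(T2)] The theory $\mathcal T_{\rm tame}$ is complete~\cite{DL95}.
\end{itemize}

\begin{proof}[of Theorem~\ref{thm:omin}]
Let $\mathcal T$ be the theory of $\mathcal R$. By (T1) and compactness, finitely
many formulas suffice to define the traces of a given formula $\theta(y,x)$ in all
tame pairs. An extra parameter combines them into one formula $\delta(y,c)$, so
that
\begin{equation}\label{eq:trace}
\mathcal T_{\rm tame}\vdash\forall x\ \exists c\in\mathcal M\
 \forall y\in\mathcal M\ \big(\theta(y,x)\leftrightarrow\delta(y,c)\big).
\end{equation}
Put $\theta_k:=\Phi$ and $c_k:=z$. For $j=k,\dots,1$, obtain
$\theta_{j-1}(x_1,\dots,x_{j-1},c_{j-1})$ from $\theta_j(x_1,\dots,x_j,c_j)$
by~\eqref{eq:trace}, with $y=(x_1,\dots,x_{j-1})$ and $x=(x_j,c_j)$. Let $\Psi(z)$
say that there are $a\in\mathcal N^d$ and tuples $c_{k-1},\dots,c_0$ in
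$\mathcal M$ such that $\theta_0(c_0)$ holds and, for $j=1,\dots,k$,
\begin{equation}\label{eq:step}
\forall y\in\mathcal M^{d(j-1)}\
 \big(\theta_j(y,a,c_j)\leftrightarrow\theta_{j-1}(y,c_{j-1})\big).
\end{equation}

Let $\mathcal N$ be an elementary extension of $\mathcal R$ realizing all types in
finitely many variables over $\mathcal R$. Since $\R$ is Dedekind complete,
$(\mathcal N,\mathcal R)$ is a tame pair. We claim that for real $z$, the formula
$\Psi(z)$ holds in this pair iff $\Ram\Phi(z)$.

(Forward direction) Assume $\Psi(z)$. We construct real points $a_1,a_2,\dots$
such that, for $0\le j\le k$, every increasing $j$-tuple satisfies
$\theta_j(\cdot,c_j)$. The empty sequence qualifies, since $\theta_0(c_0)$ holds.
Given $a_1,\dots,a_n$, the next point $x$ must satisfy $\theta_j(y,x,c_j)$ for
$1\le j\le k$ and for every increasing $(j-1)$-tuple $y$ of earlier points. These
are finitely many conditions with real parameters, and $a$ satisfies them
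by~\eqref{eq:step}. By elementarity, some real point satisfies them too. The case
$j=k$ shows that the sequence is a clique.

(Backward direction) Let $(a_i)$ be an infinite clique. By the choice of
$\mathcal N$, some $a\in\mathcal N^d$ satisfies every formula with real parameters
that holds at all but finitely many $a_i$. Using~\eqref{eq:trace}, choose
$c_{k-1},\dots,c_0$ satisfying~\eqref{eq:step}. We show by downward induction on
$j$ that every increasing $j$-tuple from the clique satisfies
$\theta_j(\cdot,c_j)$. This is given for $j=k$. Suppose it holds for $j$, and let
$y$ be an increasing $(j-1)$-tuple. Then $\theta_j(y,a_i,c_j)$ holds for all large
$i$. So $\theta_j(y,a,c_j)$ holds, and hence so does $\theta_{j-1}(y,c_{j-1})$.
The case $j=0$ gives $\theta_0(c_0)$, which proves the claim.

Now apply (T2) to the completions of $\mathcal T$ with constants for $z$. It shows
that, in any tame pair and for any tuple $z$ in $\mathcal M$, the truth of
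$\Psi(z)$ depends only on the type of $z$ in $\mathcal M$. By compactness, there
is a formula $\chi(z)$ of $\mathcal R$ with
$\mathcal T_{\rm tame}\vdash\forall z\in\mathcal M\,
(\Psi(z)\leftrightarrow\chi(z))$. By the claim, $\chi(z)$ is equivalent to
$\Ram\Phi(z)$. The formulas $\theta_j$ and $\chi$ can be found by enumerating
proofs from $\mathcal T_{\rm tame}$, using the oracle for $\mathcal T$.

The proof of Proposition~\ref{prop:term} does not depend on the theory, so
termination is decidable if $\mathcal T$ is. Conversely, a sentence $\theta$ is
false in $\mathcal R$ iff $\langle s,<,\theta\vee s=0\rangle$ is terminating. \qed
\end{proof}

\end{document}
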